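\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}

\begin{document}
\begin{center}
{\bf THE TRANSITION FROM NORMAL TO ANOMALOUS TRANSPORT\\ IN AN ARBITRARY MEDIUM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove two results on a kinetic equation which combines a fractional derivative of order $1<\alpha<2$ with normal diffusion, in any dimension. The diffusion matrix is bounded and elliptic, and is otherwise an arbitrary measurable function of position and time. First, the ratio of the solution to the stable density tends to one uniformly in the whole space, at the optimal rate $t^{1-2/\alpha}$. The leading correction is given by an effective diffusivity, which exists without any periodicity or statistical assumption. Second, we find the exact upper and lower bounds for this correction over all media of a given contrast, and construct one medium which attains both at every point.
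\end{abstract}

\section{Introduction}

By a medium we mean a measurable real matrix field $A(x,t)$, $x\in\R^d$, which prescribes the normal diffusivity at each place and time. If the particles also perform L\'evy flights, their probability density obeys
\begin{equation}\label{main}
\partial_tP=\nabla\cdot(A\nabla P)-(-\Delta)^{\alpha/2}P,\qquad 1<\alpha<2,\qquad |A-I|\le b<1 .
\end{equation}
Matrix norms are operator norms. Every bounded, uniformly elliptic matrix satisfies the last condition in suitable units, and we call $b$ the contrast. Let $Q$ be the stable density, that is, the fundamental solution when the first term on the right is absent.

Weitzner and Zaslavsky \cite{WZ} studied (\ref{main}) for $d=1$ and $A=1$. Expanding the Fourier integral, they found that $P$ approaches $Q$, with relative corrections of order $t^{1-2/\alpha}$. Much is known for constant coefficients: asymptotics in $L^p$, also with nonlinear convection \cite{BKW}; two-sided bounds \cite{SV}; asymptotics for general unimodal L\'evy processes \cite{CGT}; and expansions of the Green function \cite{LWX}. For variable coefficients the closest work is that of Chen and Kumagai \cite{CK}. Their estimates give $C^{-1}Q\le P\le CQ$ for $t\ge1$ when $A$ is symmetric, uniformly elliptic and independent of time. Related two-sided bounds cover nondivergence operators \cite{CHXZ} and more general jump tails \cite{tails}. Such bounds give neither a rate of convergence nor a correction term, and we know of no result which does so for an arbitrary medium. Without flights there need not even be a limit law, as is seen by letting $A$ oscillate more and more slowly in time.

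The paper has two parts. In the first we associate with every medium a bounded matrix field $\cA$, and we compute the leading term of $P-Q$ from it, see (\ref{master}). One consequence is
\begin{equation}\label{ratio}
\left|\frac{P(x,t)}{Q(x,t)}-1\right|\le\frac{C\,t^{1-1/\alpha}}{t^{1/\alpha}+|x|},\qquad t\ge3,
\end{equation}
where $C$ depends only on $d$ and $\alpha$. In the second part we find the best constants. To leading order, $P-Q$ lies between the two functions
\[
t\Delta Q\pm b\int_0^t\!\!\int|\nabla Q(x-y,t-s)|\,|\nabla Q(y,s)|\,dy\,ds ,
\]
and neither bound can be improved at any value of $x/t^{1/\alpha}$. For $b=0$ we recover the correction found in \cite{WZ}. We also obtain exact bounds for the first moment, and an effective equation for random media.

The main step is to show that the flux depends on the applied gradient through an operator with a summable kernel, see (\ref{key}). This plays the role of the Lipschitz estimate of Avellaneda and Lin \cite{AL}, but needs no periodicity. Its proof is related to the argument of Jaffard \cite{J} for inverses of matrices with off-diagonal decay. The bound on the averaged flux is a quantitative form of the energy argument of Murat and Tartar \cite{MT}. Short times are handled by known methods: the removal of long jumps \cite{Me}, and the Nash--Davies iteration in the form of \cite{FS,CKS}.

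\section{Normal and anomalous transport in an arbitrary medium}

We first fix the units. Suppose that the physical diffusivity $A'$ satisfies $\xi\cdot A'\xi\ge a_0|\xi|^2$ and $|A'|\le a_1$, and that the fractional term has coefficient $\epsilon>0$. With $a=a_1^2/a_0$ and $A=A'/a$ we have $|A-I|^2\le1-a_0^2/a_1^2$. For symmetric $A'$ it is better to take $a=(a_0+a_1)/2$, which gives $b=(a_1-a_0)/(a_1+a_0)$. The substitution $x=k_Tx'$, $t=ak_T^2t'$, $k_T=(\epsilon/a)^{1/(2-\alpha)}$, then leads to (\ref{main}). The condition on $A$ holds also for its transpose, and it is equivalent to
\begin{equation}\label{ell}
|A\xi|^2+(1-b^2)|\xi|^2\le2\,\xi\cdot A\xi .
\end{equation}
If $A$ is given only for $t>0$, we put $A=I$ for $t<0$.

Solutions are weak solutions in $C_tL^2\cap L^2_tH^1$ on finite time intervals. They exist and are unique by the standard variational theory \cite{LM}. The initial value $P_0$ is any square integrable probability density supported in $|x|\le1$. Pointwise statements about $P$ hold for each $t$ and almost every $x$. Constants $C$, $c$ and those in $O(\cdot)$ depend only on $d$, $\alpha$ and some fixed cutoff functions. In particular they do not depend on $b$ or $P_0$.

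Write
\[
\Lambda=(-\Delta)^{\alpha/2},\quad D=d+\alpha,\quad h=1-1/\alpha,\quad z=(x,t),\quad \|z\|=|x|+|t|^{1/\alpha}.
\]
The function $\|z\|$ obeys the triangle inequality. Convolution in $x$ is denoted by $*$ and convolution in $z$ by $\star$, with a scalar product when both factors are vectors. We put $Q_t=Q(\cdot,t)$, and $Q=0$ for $t\le0$. The stable density is radially decreasing, and for $t>0$
\begin{equation}\label{Q}
Q\asymp t\|z\|^{-D},\qquad |\nabla Q|\asymp t|x|\,\|z\|^{-D-2},\qquad |\nabla^2Q|\le Ct\|z\|^{-D-2}.
\end{equation}
The first relation follows from \cite{BG}. The others follow from it because $\nabla Q$ is $-2\pi x$ times the stable density in dimension $d+2$ \cite{BJ}.

We use the three weights
\[
\Theta(z)=t\|z\|^{-D-1}\ \ (t>0),\qquad w(z)=\Theta(x,1+|t|),\qquad k(z)=\frac{w(z)}{1+\|z\|}.
\]
Thus $|\nabla Q|\le C\Theta$, and by scaling $|\partial_t\nabla Q|\le C\Theta/t$. If $z=z'+z''$, one of $\|z'\|$, $\|z''\|$ is at least $\|z\|/2$. Since $\int\Theta\,dx=Ct^{-1/\alpha}$, it follows that
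\begin{equation}\label{conv}
\Theta(\cdot,s)*\Theta(\cdot,t-s)\le C\big(s^{-1/\alpha}+(t-s)^{-1/\alpha}\big)\Theta(\cdot,t),\qquad 0<s<t .
\end{equation}
The same holds for $w$, with $1+s$ and $1+t-s$ in the bracket.

Let $n=(n',n_0)$ run over the half lattice $\mathbb Z^d\times\{0,1,2,\dots\}$. We have $k\le C(1+\|z\|)^{-d-2}$, and for $L\ge1/2$ there are $O(L^D)$ lattice points with $\|n\|\le L$. Hence
\begin{equation}\label{ksum}
\sum_{\|n\|>L}k(n)\le CL^{\alpha-2},\qquad \sum_{\|n\|\le L}(1+\|n\|)k(n)\le CL^{\alpha-1}.
\end{equation}
So $k$ is summable, because $\alpha<2$. The argument which gave (\ref{conv}) now also gives
\begin{equation}\label{kk}
\sum_{m+m'=n}k(m)k(m')\le Ck(n),
\end{equation}
where $m$ and $m'$ lie in the half lattice.

\medskip
We begin with the response of the medium to an applied gradient. Let $g$ be a vector field which vanishes at early times and is square integrable over finite time intervals. Solve
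\begin{equation}\label{W}
\partial_tW+\Lambda W=\nabla\cdot j,\qquad j=A(g+\nabla W),
\end{equation}
with $W=0$ at early times, and define $\cR g=j$. Then $W=\nabla Q\star j$.

For $r\ge1$ let $[f]_r(z)$ be the root mean square of $f$ over the cell $\cC_r(z)=z-[0,r]^d\times[0,r^\alpha]$, and put
\[
S_rf(z)=\sum_nk(n)\,[f]_r(x-rn',t-r^\alpha n_0).
\]
The cells in this sum tile the past of $z$. For a smooth $\varphi\ge0$ with compact support in $\R^{d+1}$, set
\[
\varphi_r(z)=r^{-D}\varphi(x/r,t/r^\alpha),\qquad \langle f\rangle_r(z)=\int_{t'>0}\varphi_r(z')f(z-z')\,dz' .
\]
We claim that
\begin{equation}\label{local}
\langle j\cdot\nabla W\rangle_r\le Cr^{\alpha-2}(S_rj)^2,\qquad |\langle\nabla W\rangle_r|\le Cr^{\alpha-2}S_rj .
\end{equation}
The proof uses only the first equation in (\ref{W}). That equation is also satisfied by the pair $j(rx,r^\alpha t)$, $r^{1-\alpha}W(rx,r^\alpha t)$. This accounts for the factor $r^{\alpha-2}$, so we may take $r=1$ and $z=0$ and work in $t<0$.

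Put $\phi(z')=\varphi(-z')$ and $S=S_1j(0)$. Choose a smooth cutoff $\zeta$ equal to one near the support of $\phi$, and let $V=\nabla Q\star(\zeta j)$. The norm $\|\nabla Q_s\|_1=Cs^{-1/\alpha}$ is integrable at $s=0$, because $\alpha>1$. Young's inequality therefore gives $\|V\|_{L^2(t<0)}\le CS$. Away from the origin $|\nabla^2Q|\le Ck$, so that
\[
|\nabla(W-V)|=|\nabla^2Q\star((1-\zeta)j)|\le CS
\]
near the support of $\phi$. In particular $\nabla V$ is square integrable there. The second part of (\ref{local}) follows by one integration by parts in the term containing $V$.

For the first part, multiply $\partial_tV+\Lambda V=\nabla\cdot(\zeta j)$ by $\phi V$. Use the pointwise inequality $2V\Lambda V\ge\Lambda(V^2)$ \cite{CC}, and discard the nonnegative boundary term at $t=0$. We obtain
\[
\int_{t<0}\phi\,j\cdot\nabla V\le\int_{t<0}\Big(\tfrac12V^2(\partial_t\phi-\Lambda\phi)-V\,j\cdot\nabla\phi\Big)\le CS^2 .
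\]
To justify this, one mollifies $V$ and $\zeta j$ in $x$; the integrals displayed converge when the mollification is removed. The term with $W-V$ is also at most $CS^2$, and (\ref{local}) is proved.

Now (\ref{ell}) gives $|j|^2\le2j\cdot(g+\nabla W)$, and so $|j|^2\le4|g|^2+4j\cdot\nabla W$. Taking $\varphi=1$ on $[0,1]^{d+1}$ in (\ref{local}), we find at every point
\[
[j]_r\le CS_rg+Cr^{\alpha/2-1}S_rj .
\]
We sum this over the cells with weight $k$. By (\ref{kk}),
\[
S_rj\le CS_rg+Cr^{\alpha/2-1}S_rj .
\]
The left side is finite, since $j$ is square integrable up to any finite time. Fix $r=r(d,\alpha)$ so large that the last term can be absorbed. For this $r$ we have $[j]_1\le C[j]_r\le CS_rj$. Also $S_rg\le CS_1g$, because each cell of either tiling meets boundedly many cells of the other, and their weights are comparable. Therefore
\begin{equation}\label{key}
[\cR g]_1(z)\le C\sum_nk(n)\,[g]_1(z-n).
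\end{equation}

Since $k$ is summable, $\cR(g1_{\|z\|<L})$ converges in $L^2_{\rm loc}$ as $L\to\infty$ for every bounded $g$. This extends $\cR$ linearly to bounded fields, and (\ref{key}) remains true. Let $\cR I$ be the matrix field whose columns are the responses to the constant unit vectors. From now on $\varphi$ is a fixed smooth probability density supported in $(0,1)^{d+1}$. We define the {\it effective diffusivity} by
\begin{equation}\label{eff}
\cA_r=\varphi_r\star\cR I,\qquad \cA=\cA_1 .
\end{equation}
By (\ref{key}), $[\cR I]_1\le C$ and $|\cA_r|\le C$ for all $r\ge1$.

\medskip
Estimate (\ref{key}) controls only averages. To reach pointwise values we treat the first and the last unit of time separately. Let $\nu(y)=c_{d,\alpha}|y|^{-D}$ be the jump density of $\Lambda$. Write $\nu=\nu_0+\nu_1$, where both parts are radial and nonnegative, $\nu_1$ is smooth and vanishes for $|y|\le1/2$, and $\nu_0$ vanishes for $|y|\ge1$. Then $\Lambda u=\Lambda_0u+\lambda u-\nu_1*u$, where $\Lambda_0$ has jump density $\nu_0$ and $\lambda=\int\nu_1$. Consider
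\begin{equation}\label{trunc}
\partial_tu=\nabla\cdot(A\nabla u)-\Lambda_0u .
\end{equation}
Let $u(0)\ge0$ be smooth with compact support. Testing with $u_-$ and $(u-\sup u(0))_+$ shows that $u$ is nonnegative and bounded. The function $f=e^{\mu\cdot x}u$ lies in $C_tL^2\cap L^2_tH^1$ for every $\mu$. Indeed, the conjugated equation has a unique weak solution, which is analytic in $\mu\in\mathbb C^d$ and equals $e^{\mu\cdot x}u$ for imaginary $\mu$. We may therefore test the equation for $f$ with $f^{q-1}$, $q\ge2$.

Take $\mu$ real with $|\mu|\le\mu_0=\sqrt d+1$, and put $\eta=\nabla f-\mu f$. Since $|A\eta|^2\le2\eta\cdot A\eta$, the diffusion term contributes
\[
-\int f^{q-2}\big((q-1)\eta+q\mu f\big)\cdot A\eta\le q|\mu|^2\|f\|_q^q .
\]
The jumps contribute
\[
\|f\|_q^q\int\nu_0(y)(\cosh\mu\cdot y-1)\,dy-\int\nu_0(y)e^{\mu\cdot y}\delta(y)\,dy,
\]
where $\delta(y)=\int f^{q-1}(x)(f(x)-f(x-y))\,dx$. H\"older's inequality gives $\delta\ge0$, and
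\[
\delta(y)+\delta(-y)\ge\frac2q\,\|f^{q/2}-f^{q/2}(\cdot-y)\|_2^2 .
\]
The symbol of $\Lambda_0$ is comparable to $\min(|\xi|^2,|\xi|^\alpha)$. Splitting the Fourier integral of $f^{q/2}$ at $|\xi|^\alpha=CK$, we get for every $K\ge1$
\[
\frac d{dt}\|f\|_q^q\le(C_0q^2-K)\|f\|_q^q+CK^{1+d/\alpha}\|f\|_{q/2}^q .
\]
Choose $K=(C_0+d)q^2/t$, multiply by $t^{dq^2}$ and integrate. The numbers
\[
m_q=\sup_{0<t\le1}t^{\frac d\alpha(\frac12-\frac1q)}\|f(t)\|_q
\]
then satisfy $m_q\le(Cq^C)^{1/q}m_{q/2}$ for $q=4,8,\dots$. Dropping the term with $\delta$ at $q=2$ gives $m_2\le C\|f(0)\|_2$. Hence $\|f(t)\|_\infty\le Ct^{-d/(2\alpha)}\|f(0)\|_2$. We compose this with the same bound for the adjoint equation and choose the direction of $\mu$. It follows that the propagator $\Pi_{t,s}$ of (\ref{trunc}) has a kernel with
\begin{equation}\label{davies}
0\le p(x,t;y,s)\le C(t-s)^{-d/\alpha}e^{-\mu_0|x-y|},\qquad 0<t-s\le2 .
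\end{equation}
Testing the equation and its adjoint with wide cutoffs shows that $p$ has unit integral in $x$ and in $y$.

Let $e_\mu=e^{\mu\cdot x}$ with $|\mu|\le\sqrt d$. For $1\le t-s\le2$, (\ref{davies}) gives $\Pi_{t,s}e_{\pm\mu}\le Ce_{\pm\mu}$. The Cauchy--Schwarz inequality then gives $\Pi_{t,s}e_\mu\ge ce_\mu$. So for $t-s\le1$ as well,
\[
\Pi_{t,s}e_\mu\le C\,\Pi_{t,s}\Pi_{s,s-1}e_\mu\le Ce_\mu .
\]
Summing over $\mu\in\{\pm1\}^d$ we get $\int p\,e^{|x-y|}dy\le C$. The adjoint equation gives the same bound for the integral in $x$.

Call a family of probability densities $v(\cdot,s)$, $0<s<1$, {\it localized} if
\[
\int e^{|y|}v(y,s)\,dy\le C\ \ (0<s<1),\qquad v(y,s)\le Ce^{-|y|}\ \ (1/2\le s<1).
\]
We have three localized families. One is $u(\cdot,s)=\Pi_{s,0}P_0$. Another is $u^*(y,s)=p(x,t;x-y,t-s)$, for fixed $t$ and almost every $x$. The third is the fundamental solution $u^0$ of (\ref{trunc}) with $A=0$, to which the same computation applies.

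Fix a smooth $\chi$ with $\chi(s)=e^{-\lambda s}$ for $s\le1/2$ and $\chi(s)=0$ for $s\ge1$. Then $\psi=\chi'+\lambda\chi$ is supported in $[1/2,1]$. For a localized $v$ put
\[
F[v]=\chi\,\nu_1*v-\psi v\quad(0<s<1),\qquad U[v]=Q\star F[v],
\]
with $F[v]=0$ at other times. Substitution shows that $Z=P-\chi u$ solves (\ref{main}) with source $F[u]$ and zero initial value. Also $Z=P$ for $t\ge1$. In the same way $U[u^0]=Q$ for $t\ge1$.

Write $U=U[u]$ and $U^*=U[u^*]$. The function $Z-U$ solves (\ref{W}) with applied gradient $\nabla U$, which is admissible by (\ref{U}) below. Thus $Z=U+\nabla Q\star\cR\nabla U$. For the last unit of time, take a test function $f$ and put $v(s)=\Pi^*_{t,t-s}f$, where $\Pi^*$ is the adjoint. Then
\[
\frac d{ds}\int P(y,t-s)\chi(s)v(y,s)\,dy=-\int P(y,t-s)(\chi\,\nu_1*v-\psi v)(y,s)\,dy .
\]
Integrating over $0<s<1$ gives $P(z)=(F[u^*]\star Z)(z)$ for $t\ge2$. We arrive at the exact formula
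\begin{equation}\label{exact}
P(z)=(U^*\star F[u])(z)+(\nabla U^*\star\cR\nabla U)(z).
\end{equation}

\medskip
We next show that $U$ and $U^*$ are close to $Q$. Suppose that
\begin{equation}\label{H}
\int H\,dx=0,\qquad |H(x)|\le C(1+|x|)^{-D-1}.
\end{equation}
Then for all $s>0$
\begin{equation}\label{QH}
|Q_s*H|\le Cw(\cdot,s),\qquad |\nabla Q_s*H|\le Cs^{-1/\alpha}w(\cdot,s).
\end{equation}
This is clear if $L=\|(x,s)\|\le1$. Otherwise write $Q_s*H=\int(Q_s(x-y)-Q_s(x))H(y)\,dy$. By (\ref{Q}) and the mean value theorem, the region $|y|\le L/2$ contributes $O(sL^{-D-1})$. The rest contributes $O(L^{-D-1}+Q_s(x)L^{-\alpha-1})=O(L^{-D-1})$. For $\nabla Q_s$ the two contributions are $O(sL^{-D-2})$ and $O(s^{-1/\alpha}L^{-D-1})$.

If $v$ is localized, then $|\nu_1*v-\nu_1|\le C(1+|x|)^{-D-1}$ by the mean value theorem. So $F[v]-F[u^0]$ satisfies (\ref{H}) at each time, and so does $\nabla\nu_1*v$. From now on let $g=1_{t>1}\nabla Q$. For every localized $v$ we obtain
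\begin{equation}\label{U}
|U[v]-Q|\le Cw\quad(t\ge2),\qquad |\nabla U[v]-g|\le C(1+t)^{-1/\alpha}w\quad(t\ge0).
\end{equation}
For $t\ge2$ both bounds come from (\ref{QH}), applied to $F[v]-F[u^0]$. For $t<2$ we need only $|\nabla U[v]|\le Cw$. For this we apply (\ref{QH}) to $\nabla\nu_1*v$, and we bound the term with $\psi v$ by
\[
|\nabla Q_s|*e^{-|\cdot|}\le Cs^{-1/\alpha}(1+|x|)^{-D-1},\qquad 0<s<2,
\]
which follows from (\ref{conv}) and is integrable in $s$.

Let $t\ge3$ and $H=F[u]-F[u^0]$. At such times $U^*\star F[u^0]=F[u^*]\star U[u^0]=U^*$. By (\ref{conv}), (\ref{QH}) and (\ref{U}), the first term of (\ref{exact}) is therefore
\begin{equation}\label{first}
U^*+Q\star H+(U^*-Q)\star H=Q+O(w).
\end{equation}

In the second term we replace $\cR$ by multiplication by $\cR I$. Fix $z$ with $t\ge0$, and let $R=(1+t)^{1/\alpha}$. If $\|n\|\le R/2$, then on the cell $\cC_1(z-n)$
\begin{equation}\label{osc}
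|\nabla U-g(z)|+|g-g(z)|\le C(1+\|n\|)R^{-1}w(z).
\end{equation}
For $t\ge8$ this follows from (\ref{U}) and the bounds on $\nabla^2Q$ and $\partial_t\nabla Q$. For $t<8$ it follows from $|\nabla U|+|g|\le Cw$.

Apply (\ref{key}) to the bounded field $\nabla U-g(z)$. By (\ref{ksum}) and (\ref{osc}), the cells with $\|n\|\le R/2$ contribute $O(R^{\alpha-2}w(z))$. The constant $g(z)$ contributes the same amount from the other cells. What remains is at most
\[
C\sum_{\|n\|>R/2,\ n_0\le t}k(n)\,w(z-n).
\]
Where $\|z-n\|\ge\|z\|/2$, we use $w(z-n)\le Cw(z)$ and (\ref{ksum}). Elsewhere $k(n)\le Cw(z)/R$, and $\sum_{n_0\le t}w(z-n)\le CR^{\alpha-1}$. Both parts are $O(R^{\alpha-2}w(z))$. Using (\ref{osc}) once more, with $n=0$, we conclude that
\[
[\cR\nabla U-(\cR I)g]_1\le C(1+t)^{1-2/\alpha}w .
\]

The weight $w$ varies by a bounded factor over a unit cell. Bounds on cell averages may therefore be used like pointwise bounds when we integrate against $w$. We also replace $\nabla U^*$ by $g$, using (\ref{U}) and $-1/\alpha<1-2/\alpha$. By (\ref{conv}), both errors are at most
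\[
Cw\int_0^t(1+s)^{1-2/\alpha}\big((1+s)^{-1/\alpha}+(1+t-s)^{-1/\alpha}\big)ds .
\]
Comparing $s$ with $t-s$ in this integral, we find
\begin{equation}\label{second}
\nabla U^*\star\cR\nabla U=g\star((\cR I)g)+O(\varrho(t)w),\qquad \varrho(t)=\int_0^t(1+s)^{1-3/\alpha}ds .
\end{equation}

It remains to average $\cR I$. The main term of (\ref{second}) is the integral of $\cR I$ against the matrix $\Phi(z')=g(z-z')\otimes g(z')$, where $z'=(y,s)$. Replacing $\cR I$ by $\cA_r$ amounts to averaging $\Phi(z'+z'')$ over $z''$ with the density $\varphi_r$. If $3r^\alpha\le s\le t-3r^\alpha$, then
\[
|\Phi(z'+z'')-\Phi(z')|\le Cr\big(s^{-1/\alpha}+(t-s)^{-1/\alpha}\big)w(z')w(z-z').
\]
For the remaining $s$ we estimate $\Phi(z')$ and $\Phi(z'+z'')$ separately. By (\ref{conv}) the total error is at most
\[
Cw(z)\Big(r\int_{r^\alpha}^\infty s^{-2/\alpha}ds+\int_0^{Cr^\alpha}s^{-1/\alpha}ds\Big)\le Cr^{\alpha-1}w(z).
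\]
Finally, $\cA_r$ is bounded, so by (\ref{conv}) we may replace $g$ by $\nabla Q$ with an error $O(\Theta)$. We combine this with (\ref{exact}), (\ref{first}) and (\ref{second}), and note that $w\asymp\Theta$ for $t\ge1$. This proves the first result.

\medskip\noindent
{\it For every medium satisfying (\ref{main}), every $r\ge1$ and every $t\ge3$, we have in the whole space}
\begin{equation}\label{master}
\big|P-Q-\nabla Q\star(\cA_r\nabla Q)\big|\le C\big(\varrho(t)+r^{\alpha-1}\big)\Theta .
\end{equation}
{\it Here $|\cA_r|\le C$, and $\varrho(t)$ is of order $1$, $\log t$ or $t^{2-3/\alpha}$ according as $\alpha<3/2$, $\alpha=3/2$ or $\alpha>3/2$.}

\medskip
Take $r=1$. By (\ref{conv}) the correction term is $O(t^h\Theta)$, while $\varrho(t)=o(t^h)$. Since $\Theta\asymp Q/\|z\|$, we obtain (\ref{ratio}). In particular, at each fixed $t\ge3$ the power tail of $P$ has exactly the coefficient of the tail of $Q$, whatever the medium.

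The constants do not depend on $P_0$ or $b$, so the estimates pass to weak limits. They therefore hold for a point source. They also hold for solutions obtained by vanishing viscosity at $b=1$, which includes every symmetric matrix $0\le A\le2I$. An example is diffusion only along the lines of an arbitrary magnetic field. Nonlinear laws $A(x,t,P,\nabla P)$ with $|A-I|\le b$ are covered too, since along a given solution they define a measurable medium.

\section{Exact bounds for the correction and the effective equation}

We now ask how large the correction in (\ref{master}) can be. The answer rests on the fact that, at large scales, $\cA_r$ has no more contrast than $A$.

Fix a point and a unit vector $\xi$. Apply the gradient $\xi1_{\|z\|<L}$ in (\ref{W}), with $L$ so large that it equals $\xi$ on the cell $\cC_r$ at that point. By (\ref{key}), $S_rj\le C$. On the cell, (\ref{ell}) applied to $\xi+\nabla W$ gives
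\[
|j-\xi|^2\le b^2+2j\cdot\nabla W-2(1-b^2)\,\xi\cdot\nabla W .
\]
We average with $\varphi_r$, use (\ref{local}) and Jensen's inequality, and let $L\to\infty$. The result is
\begin{equation}\label{contrast}
|\cA_r-I|^2\le b^2+Cr^{\alpha-2}.
\end{equation}
We may instead average $j=A(\xi+\nabla W)$, using $|\xi+\nabla W|\le|j|/(1-b)$ and the second part of (\ref{local}). This gives
\begin{equation}\label{slow}
|\cA_r(z)-A(z)|\le Cr^{\alpha-2}+\frac C{1-b}\sup_{\cC_r(z)}|A-A(z)| .
\end{equation}

If $A$ is constant, then $\cR I$ is constant by translation invariance, and (\ref{slow}) shows that $\cA_r=A$. Since $\nabla Q\star\nabla Q=t\Delta Q$, the correction for $A=I$ is $t\Delta Q$. In that case $P=e^{t\Delta}Q_t*P_0$, and its expansion continues with the terms $\frac12t^2\Delta^2Q$ and $-(\int yP_0\,dy)\cdot\nabla Q$. For $|x|\sim t^{1/\alpha}$ these have sizes $t^{2-3/\alpha}\Theta$ and $\Theta$. So the order of the remainder in (\ref{master}), with $r=1$, is optimal, except possibly for the logarithm at $\alpha=3/2$.

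For a general medium, (\ref{contrast}) allows us to write $\cA_r=I+B+O(r^{\alpha/2-1})$ with $|B|\le b$. Choose $r=t^{2h/\alpha}$, so that
\[
r^{\alpha-1}=t^hr^{\alpha/2-1}=t^{2h^2}.
\]
We also have $\varrho(t)\le Ct^{2h^2}$, because $2-3/\alpha=3h-1<2h^2$ for $0<h<1/2$. Thus for each $t\ge3$ there is a field $B$, independent of $x$, with $|B|\le b$ and
\begin{equation}\label{rep}
P=Q+t\Delta Q+\nabla Q\star(B\nabla Q)+O(t^{2h^2}\Theta).
\end{equation}
It follows that {\it in every medium of contrast $b$}
\begin{equation}\label{env}
|P-Q-t\Delta Q|\le bJ+Ct^{2h^2}\Theta,\qquad J=|\nabla Q|\star|\nabla Q| .
\end{equation}
By (\ref{Q}) and (\ref{conv}), $J\asymp t^h\Theta$. Since $2h^2<h$, the last term is small compared with $J$, uniformly in $x$.

\medskip
To see that (\ref{env}) is attained, we pass to similarity variables. Put
\[
E_t(y)=t^{(d+2)/\alpha-1}(P-Q)(t^{1/\alpha}y,t).
\]
For a bounded matrix field $X$ put
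\[
T[X](y)=(\nabla Q\star(X\nabla Q))(y,1),\qquad X^t(y,s)=X(t^{1/\alpha}y,ts).
\]
For fixed $r$, (\ref{master}) reads
\begin{equation}\label{sim}
E_t=T[\cA_r^t]+o(1)\,\Theta(\cdot,1),\qquad t\to\infty .
\end{equation}
The kernel of $T$ is a continuous function of $y$ with values in $L^1(\R^d\times(0,1))$. So if a bounded sequence $X_i$ tends to $X$ weak-$*$, then $T[X_i]\to T[X]$ locally uniformly. Since $|T[X_i]|\le CQ_1/(1+|y|)$, even $T[X_i]/Q_1$ converges uniformly in $\R^d$.

Let $\mathcal B$ be the set of measurable symmetric matrix fields on $\R^d\times(0,1)$ with $|B|\le b$. Choose smooth, compactly supported $B_1,B_2,\ldots\in\mathcal B$ which are dense in $\mathcal B$ for $L^1_{\rm loc}$ convergence, each being repeated infinitely often. Define
\begin{equation}\label{medium}
A(x,t)=I+\sum_iB_i(x/t_i^{1/\alpha},t/t_i).
\end{equation}
Here $t_0=1$, and $t_i\ge it_{i-1}$ is so large that the $i$th term vanishes for $t\le t_{i-1}+1$ and has first derivatives bounded by $1/i$. This medium is smooth and symmetric, and $|A-I|\le b$. Its derivatives are bounded on finite time intervals, so $P$ is continuous for $t>0$.

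Let $i\to\infty$ through the indices for which $B_i$ is a given field $B$. By (\ref{slow}), at every point of $\R^d\times(0,1)$,
\[
\limsup|\cA_r^{t_i}-I-B|\le Cr^{\alpha-2}.
\]
We use dominated convergence in (\ref{sim}) and then let $r\to\infty$. This gives $E_{t_i}\to T[I+B]$. By density and a diagonal argument, $T[I+B]$ is a limit point of $E_t$ for every $B\in\mathcal B$.

Now fix $y$. At each point $z'$ take the reflection which carries the direction of $\nabla Q(z')$ to that of $\nabla Q((y,1)-z')$, or the identity if these directions agree. Let $B$ be $\pm b$ times this matrix. Then $B\in\mathcal B$ and $T[B](y)=\pm bJ(y,1)$. Together with (\ref{env}), this proves the second result.

\medskip\noindent
{\it In the single smooth symmetric medium (\ref{medium}) we have, for every $y\in\R^d$,}
\begin{equation}\label{sharp}
\begin{split}
\limsup_{t\to\infty}E_t(y)&=\Delta Q(y,1)+bJ(y,1),\\
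\liminf_{t\to\infty}E_t(y)&=\Delta Q(y,1)-bJ(y,1).
\end{split}
\end{equation}
{\it Hence the function $bJ$ in (\ref{env}) cannot be decreased anywhere.}

\medskip
Since $J\asymp t^h\Theta$, the right side of (\ref{ratio}) is also optimal, both in $t$ and in its decay at large $|x|/t^{1/\alpha}$. This shows a difference from the uniform medium of \cite{WZ}. There the relative correction in the tail is of order $t/x^2$. In a nonuniform medium it can have the larger order $t^{1-1/\alpha}/|x|$.

\medskip
We turn to the moments $M=\int|x|P\,dx$ and $M_Q=\int|x|Q\,dx$, which were compared in \cite{WZ}. Multiply (\ref{rep}) by $|x|$ and integrate. The integral $\int|x|\Theta\,dx$ is finite and independent of $t$. Put $N_s=Q_s*|\cdot|$. For a bounded matrix field $X$,
\[
\int|x|\,\big(\nabla Q\star(X\nabla Q)\big)\,dx=-\int_0^t\!\!\int\nabla N_{t-s}\cdot X\nabla Q_s\,dy\,ds .
\]
The function $N_s$ is radial and convex, so its gradient points outward, while $\nabla Q$ points inward. Among all $X$ with $|X|\le b$, this integral is therefore largest for $X=bI$ and smallest for $X=-bI$. For $X=I$ it equals $\gamma t^h$, where $\gamma=\int|y|\Delta Q_1\,dy>0$. Thus {\it in every medium of contrast $b$, for $t\ge3$,}
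\begin{equation}\label{moment}
(1-b)\gamma t^h-Ct^{2h^2}\le M-M_Q\le(1+b)\gamma t^h+Ct^{2h^2}.
\end{equation}
The uniform media $A=(1\pm b)I$ attain the two leading terms. For $d=1$ we have $\gamma=2Q(0,1)=\frac2\pi\Gamma(1+1/\alpha)$, which is the coefficient in formula (35) of \cite{WZ}.

\medskip
Finally, let $A$ be random, stationary and ergodic under translations of $\R^{d+1}$. This includes ergodic media which do not depend on time, and periodic media with a random shift. The construction (\ref{eff}) commutes with translations, so $\cA$ is a bounded stationary ergodic field. Its mean $\bar A$ is also the mean of every $\cA_r$. Hence $|\bar A-I|\le b$ by (\ref{contrast}).

By the multiparameter ergodic theorem \cite{Kr}, the averages of $\cA$ over boxes with a corner at the origin tend almost surely to $\bar A$ as all sides tend to infinity. So $\cA^t\to\bar A$ weak-$*$, and by (\ref{sim}), $E_t/Q_1\to T[\bar A]/Q_1$ uniformly. The solution $\bar P$ of (\ref{main}) with the constant matrix $\bar A$ has the same limit. We conclude that {\it almost surely}
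\begin{equation}\label{erg}
\sup_x\left|\frac{P(x,t)}{\bar P(x,t)}-1\right|=o(t^{1-2/\alpha}).
\end{equation}
The equation with constant coefficients thus gives both the limit law and its first correction in every ergodic medium. No mixing assumption is needed.

\section{Conclusion}

We have obtained two results on the competition between normal diffusion and flights. The first is that the transition found in \cite{WZ} for a uniform line takes place in every bounded measurable elliptic medium and in every dimension. It proceeds at least at the same rate, uniformly in relative error, and the leading correction is given by the effective diffusivity (\ref{eff}). The second is the exact range of this correction, (\ref{env}) and (\ref{sharp}), together with that of the first moment, (\ref{moment}).

Both ends of the interval $1<\alpha<2$ enter the proof. The condition $\alpha>1$ makes $\nabla Q$ integrable at short times, and $\alpha<2$ makes $\nabla^2Q$ integrable at long times. We have not treated $\alpha\le1$ or unbounded coefficients, and we do not claim that the exponent $2h^2$ in (\ref{env}) is optimal.

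\end{document}
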